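# Uniqueness of static black holes in dilatonic theories with modulus fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the static magnetic black holes with a connected non-degenerate horizon in gravity coupled to several scalars and a Maxwell field, without assuming any spatial symmetry. For a class of log-convex gauge couplings we prove that every such black hole is spherically symmetric and is fixed by its mass, its charge and the asymptotic values of the scalars. The class includes dilaton-modulus gravity with $q^2\le3(1+\sqrt2)$. The third parameter of that model, conjectured to be a primary scalar hair, is an asymptotic modulus.

## Introduction.

The charged black holes of dilaton gravity carry a scalar field whose charge is fixed by the mass and the gauge charge [1]. For a single exponential coupling, they are the only static non-degenerate solutions with a purely magnetic or purely electric field [2-4]. The proofs rely on the fact that the reduced field equations describe a harmonic map into a symmetric space.

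This structure is lost when a modulus also couples to the Maxwell field, as in the model of Cadoni and Mignemi [5]. Mignemi [6] found a three-parameter family of spherical black holes in that model and conjectured that the third parameter is a primary scalar hair. Mignemi and Wiltshire [7] extended the model to any number of scalars. They found integral relations between the scalar charges and the asymptotic moduli, and interpreted the extra parameters as "contingent primary hair". For related models with several Maxwell fields, Wu and Lü [8] argue that the scalar charges are functions of the other charges. All these works assume spherical symmetry. Mars and Simon [3] obtained only partial results for general targets, and we know of no uniqueness theorem for the models of [5,7].

Here we prove such a theorem. Spherical symmetry is a conclusion, and no smallness condition is placed on the charge. The proof needs neither a symmetric target nor explicit solutions.

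Three ingredients are borrowed. First-order flows generated by a Hamilton-Jacobi function are standard for spherical black holes [9]. Conformal factors built from the potentials go back to [10,2,3]. Deriving uniqueness from a Penrose inequality and its reverse is implicit in Israel's proof [11], as explained in [12]. What we add is the use of convexity of the Hamilton-Jacobi function to control non-spherical solutions, together with a conformal deformation that lowers the mass by the magnetic energy while keeping a sharp bound on areas.

Section 1 gives the field equations and the theorem. Section 2 constructs the superpotential and the spherical solutions. Section 3 treats the general static solution, and section 4 applies the result to the dilaton-modulus model.

## 1. The action and the field equations.

We consider the action
$$I=\int d^4x\sqrt{-g}\,\big[R-2|\nabla\phi|^2-f(\phi)F^2\big],\qquad \phi\in\mathbb R^n,\quad f=e^{2h}.\tag{1.1}$$
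The model of [5,6] has $\phi=(\Phi,\Sigma/\sqrt3)$ and
$$f=e^{-2\Phi}+\lambda^2e^{-2q\Sigma/3}.\tag{1.2}$$
Writing $\partial$ for the gradient in field space, we use two hypotheses.

**(H1)** $h$ is smooth and convex, and its derivatives of every positive order are bounded.

**(H2)** There is a constant vector $h_0$ such that $h_0\cdot\partial h=|h_0|^2$ and $|\partial h|^2\le1+2|h_0|^2$ everywhere.

For example, (H2) holds with $h_0=0$ if $|\partial h|\le1$, and with $h_0=\partial h$ for a single exponential of any strength.

By a *static magnetic black hole* we mean a solution with metric $-N^2dt^2+g$, time-independent scalars and a purely magnetic field $B$, such that:

- The slice $\mathcal E$ is connected and orientable. It has one end and a compact connected boundary $H$, and is compact apart from the end.
- The fields are smooth up to $H$. The lapse $N$ is positive in the interior, while $N=0$ and $\nabla N\ne0$ on $H$.
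- At infinity $g-\delta$, $N-1$ and $\phi-\phi_\infty$ are $O(r^{-1})$ and $B=O(r^{-2})$, with the corresponding decay of all derivatives.

The field equations are
$$\begin{gathered}\operatorname{div}B=0,\qquad d(NfB)=0,\qquad\Delta N=Nf|B|^2,\qquad\operatorname{div}(N\nabla\phi)=Nf|B|^2\partial h,\\ \mathrm{Ric}=N^{-1}\nabla^2N+2\,d\phi\cdot d\phi+f\,(|B|^2g-2B\otimes B).\end{gathered}\tag{1.3}$$
Hence the scalar curvature of $g$ is
$$R=2|\nabla\phi|^2+2f|B|^2.\tag{1.4}$$
Moreover $H$ is totally geodesic, and $\kappa=|\nabla N|$ is constant on it. Let $M$ be the ADM mass and $4\pi Q$ the outward flux of $B$. Reversing $F$ if necessary, we take $Q\ge0$. We also set
$$c=\kappa|H|/4\pi .$$

**Theorem.** *Assume (H1).*

*(a) There is a function $\Lambda(\phi_\infty)>0$ such that a spherically symmetric static magnetic black hole with data $(M,Q,\phi_\infty)$ exists if and only if $M>\Lambda(\phi_\infty)Q$. This solution is unique.*

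*(b) If (H2) also holds, every static magnetic black hole is spherically symmetric, and is therefore determined by $(M,Q,\phi_\infty)$.*

Part (b) is the main result. For the proof we put
$$U=\log N,\quad X=(U,\phi),\quad e=(1,0),\quad u=U+h(\phi),\quad V=e^{2u},$$
and introduce the metric $\gamma=N^2g$ and the one-form $b=-B/N$. Then (1.3) becomes
$$\operatorname{div}_\gamma b=0,\qquad d(Vb)=0,\qquad\Delta_\gamma X=V|b|_\gamma^2\,\partial u,\qquad\mathrm{Ric}(\gamma)=2G,\tag{1.5}$$
where $G=dX\cdot dX-V\,b\otimes b$. For $k>0$ we write $X^k=X+(\log k)e$, so that $V(X^k)=k^2V(X)$. Its value at infinity is $X^k_\infty=(\log k,\phi_\infty)$.

## 2. The superpotential and the spherical solutions.

*A. The superpotential.*

In this subsection and the next, $X\in\mathbb R^{n+1}$ is an independent variable. Define
$$W(X)=\min_y\ \frac12\int_0^\infty\big(|y'|^2+V(X-\tau e+y)\big)\,d\tau,\tag{2.1}$$
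the minimum being over paths with $y(0)=0$ and $y'\in L^2$.

Such paths satisfy $|y(\tau)|\le\|y'\|\sqrt\tau$. By (H1), every derivative of $V$ is bounded by a multiple of $V$. Because of the factor $e^{-2\tau}$ in the potential term, the functional is therefore smooth in $(e^{2U},\phi,y)$, including at $e^{2U}=0$. It is jointly convex in $(X,y)$, and its Hessian in $y$ is at least the identity.

It follows that the minimizer is unique and that $W$ is convex. By the implicit function theorem, $W$ is a smooth function of $(e^{2U},\phi)$ up to $e^{2U}=0$, where it vanishes.

The minimizing path $x=X-\tau e+y$ satisfies $x''=V\partial u$. Here $y'$ decays exponentially, so $\phi$ has a finite limit along the path. Varying $X$ gives $\partial W(X)=\int_0^\infty V\partial u\,d\tau=-y'(0)$. Each tail of a minimizer is again a minimizer, so
$$x'=-\xi(x),\qquad\xi=e+\partial W.\tag{2.2}$$
Let $S=\partial^2W\ge0$. Conservation of $|x'|^2-V$, and the gradient of that relation, give
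$$|\xi|^2=1+V,\qquad S\xi=V\partial u.\tag{2.3}$$
Expanding the first relation in powers of $e^{2U}$, we find
$$W=\tfrac14V-\tfrac1{32}|\partial u|^2V^2+O(V^3),\tag{2.4}$$
and this expansion may be differentiated.

We shall use the quantities
$$\begin{gathered}w=\partial_UW,\qquad p=\partial_Uw,\qquad\nu=p-w,\qquad z=W-w,\\ a=\partial w=Se,\qquad\eta=\xi-a=e+\partial z,\qquad m=V-|a|^2.\end{gathered}$$
By (2.3), $\xi\cdot a=V$, and therefore
$$a\cdot\eta=m,\qquad|\eta|^2=1-m.\tag{2.5}$$
Differentiating $\xi\cdot a=V$ shows that $a'=Sa-2V\partial u$ along the flow (2.2). Hence $\eta'=S\eta$. Since $e\cdot\eta=1-\nu$, we obtain
$$w'=-V,\qquad z'=w,\qquad\nu'=-m,\qquad m'=-2S(\eta,\eta).\tag{2.6}$$
All four functions tend to zero along the flow, and $m=V+O(V^2)$ is positive for large $\tau$. Thus $m,\nu,w,p>0$ and $z<0$ everywhere.

Three inequalities follow. For real $s,t$ and any vector $x$,
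$$|sa+t\eta|^2\le Vs^2+t^2,\tag{2.7}$$
$$(\xi\cdot x)^2\le|x|^2+\frac{(a\cdot x)^2}m,\qquad S(x,x)\ge\frac{(a\cdot x)^2}p.\tag{2.8}$$
The two sides of (2.7) differ by $m(s-t)^2$. The first part of (2.8) is the Cauchy-Schwarz inequality for the unit vector $(\eta,\sqrt m)$ and the vector $(x,\,a\cdot x/\sqrt m)$. The second is the Cauchy-Schwarz inequality for the form $S$.

*B. Comparison with exponential couplings.*

Put $\alpha=\sup|\partial u|$ and $\beta^2=1+|h_0|^2$. When only (H1) is assumed, take $h_0=0$. Under (H2) we have $\alpha^2\le2\beta^2$.

**Lemma 1.** *One has $\nu<\beta^{-2}$, and $z\to-\infty$ as $U\to+\infty$ at fixed $\phi$. If (H2) holds, then*
$$\frac1p+\frac1{\beta^{-2}-\nu}\ge\frac1m.\tag{2.9}$$

*Proof.* The vector $\epsilon=(1,h_0)/\beta^2$ satisfies $\epsilon\cdot\partial u=1$. So $V$, and with it $W$, is invariant under translations along $e-\epsilon$, which is orthogonal to $\epsilon$. Consequently
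$$\epsilon\cdot\partial W=w,\qquad\epsilon\cdot\eta=\beta^{-2}-\nu,\qquad(e-\epsilon)\cdot\eta=|e-\epsilon|^2=1-\beta^{-2}.$$
Also $|\partial W|\le\alpha w$, by the integral formula for $\partial W$. Since $V=2w+|\partial W|^2$ and $m=1-|\eta|^2$, we get
$$2w+\beta^2w^2\le V\le2w+\alpha^2w^2,\qquad m\le2\nu-\beta^2\nu^2.\tag{2.10}$$

Parametrize a flow line by $w$, and denote $d/dw$ by a dot. Then (2.6) and (2.8) give
$$\dot\nu=\frac mV,\qquad\dot m\ge\frac{2m^2}{pV}.$$
By (2.10), the ratio $\nu(2+\beta^2w)/[w(2-\beta^2\nu)]$ is non-increasing in $w$. By (2.4) it tends to 1 as $w\to0$. Hence $\nu\le w/(1+\beta^2w)<\beta^{-2}$.

Now fix $A>\alpha^2$ and set $t=1-A\nu$. We claim that, as long as $t>0$,
$$\nu>tw,\qquad m>\nu(1+t).\tag{2.11}$$
These inequalities say that $1/\nu-1/w$ and $(2\nu-m)/\nu^2$ are less than $A$. By (2.4), both expressions tend to the limiting value of $|\partial u|^2$ as $w\to0$. So (2.11) holds for small $w$. Consider the first $w$ at which it fails.

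- If $\nu=tw$ there, then $t=1/(1+Aw)$ and $\dot\nu>\nu(1+t)/[w(2+Aw)]=t^2$. The derivative of $\nu-tw$ is then $\dot\nu/t-t>0$, a contradiction.
- Otherwise $\nu>tw$ and $m=\nu(1+t)$, so $p=w+\nu<m/t$. The derivative of $m-\nu(1+t)$ is then at least $(2m/V)(m/p-t)>0$, again a contradiction.

This proves (2.11). In particular $\nu\ge\min\{1/A,\ w/(1+Aw)\}$. Since $w$ increases with $U$ and $\partial_Uz=-\nu$, it follows that $z\to-\infty$ as $U\to+\infty$.

Finally, assume (H2) and let $A$ decrease to $\alpha^2$. If $t=1-\alpha^2\nu>0$, then (2.11) gives
$$\frac mp\ge t,\qquad\frac m{\beta^{-2}-\nu}\ge\frac{\nu(1+t)}{2\alpha^{-2}-\nu}=1-t,$$
and (2.9) follows. If $\nu\ge\alpha^{-2}$, then $m\ge\alpha^{-2}$, because $m$ increases with $w$ and $m\ge1/A$ at the point where $\nu=1/A$. Thus $m\ge\beta^{-2}-\nu$, and (2.9) holds again. ∎

*C. The spherical solutions.*

Given $c,k>0$ and $\phi_\infty$, let $X^k(\sigma)$ be the solution of (2.2) that starts from $X^k_\infty$ at $\sigma=0$, and set
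$$\gamma=c^2\Big(\frac{d\sigma^2}{\sinh^4\sigma}+\frac{d\Omega^2}{\sinh^2\sigma}\Big),\qquad b=k\,d\sigma.\tag{2.12}$$
The metric $e^{2\sigma}\gamma$ is the Schwarzschild slice of mass $c$, with lapse $e^{-\sigma}$. So $\sigma$ is $\gamma$-harmonic and $\mathrm{Ric}(\gamma)=2d\sigma^2$. By (2.3), the equations (1.5) hold.

In the variable $e^{2U}$ the flow equations for $\phi$ and $U+\sigma$ are regular at zero. These functions are therefore smooth in $e^{-2\sigma}$, and $\sigma=\infty$ is a regular horizon. Since $\sigma\sim c/r$ at infinity,
$$M=c\,(1+w),\qquad Q=kc,\qquad\phi=\phi_\infty-\frac{c\,\partial_\phi W}r+\dots,\tag{2.13}$$
with $w$ and $W$ evaluated at $X^k_\infty$.

Conversely, take a spherical black hole with $Q>0$. Let $\sigma$ be the radial $\gamma$-harmonic function that vanishes at infinity and has inward flux $4\pi c$. Then $b=k\,d\sigma$ with $k=Q/c$, and $X^k$ solves $x''=V\partial u$. Regularity at $H$ makes $X+\sigma e$ bounded. Thus $X^k$ gives a critical point of the convex functional (2.1), and so it is the minimizer. It follows that $G=d\sigma^2$, and Birkhoff's theorem applied to $-e^{-2\sigma}dt^2+e^{2\sigma}\gamma$ gives (2.12).

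At $X^k_\infty$ we have
$$\frac{d}{d\log k}\,\frac wk=\frac\nu k>0,\qquad\frac{d}{d\log k}\,\frac{1+w}k=\frac{\nu-1}k<0.\tag{2.14}$$
So $M/Q$ decreases strictly from $+\infty$ to $\Lambda(\phi_\infty)=\lim_{k\to\infty}w/k>0$. This proves part (a) for $Q>0$. The case $Q=0$ gives the Schwarzschild solution, as shown in section 3.B.

## 3. The general static solution.

We now assume (H1) and (H2) and drop spherical symmetry. We use three known results on complete asymptotically flat three-manifolds with compact minimal boundary.

**(T1)** [13, Lemma 4.1] Such a manifold has an exterior region, which contains the end, has minimal boundary and contains no other compact minimal surface. This region is diffeomorphic to $\mathbb R^3$ minus finitely many balls, and its boundary minimizes area in its homology class.

**(T2)** [14] If the scalar curvature is non-negative and $O(r^{-4})$, the mass is at least $\sqrt{A_{\min}/16\pi}$. Here $A_{\min}$ is the least area needed to enclose the boundary.

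**(T3)** [15, Theorem 1] If the scalar curvature is non-negative and the manifold is $\mathbb R^3$ minus a ball, the capacity of the boundary $H$ is at most $\sqrt{|H|/16\pi}$. Equality holds only for the Schwarzschild exterior. The capacity is $1/4\pi$ times the flux of the harmonic function that vanishes on $H$ and tends to 1 at infinity.

We shall define a constant $M_0$, prove $c\le M_0$ from (T3), and prove $c\ge M_0$ from (T2).

*A. Admissible conformal factors.*

Call a function $\sigma$ on the interior of $\mathcal E$ *admissible* if two conditions hold.

1. The function $\chi=(Ne^\sigma)^{1/2}$ is smooth and positive up to $H$ and has zero normal derivative there. It tends to a positive constant at infinity, with $O(r^{-1})$ decay as in section 1.
2. There is a symmetric tensor $\Pi\ge0$ such that
$$\operatorname{tr}_\gamma\Pi=-\Delta_\gamma\sigma,\qquad G-d\sigma^2+\Pi\ge0.\tag{3.1}$$

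For instance, $\sigma=\mathrm{const}-U$ is admissible, with $\Pi=Vb\otimes b$.

**Lemma 2.** *If $\sigma$ is admissible, the metric $\hat g=e^{2\sigma}\gamma=\chi^4g$ has non-negative scalar curvature. The surface $H$ is minimal for $\hat g$ and has least area among the surfaces enclosing it. Moreover, $\mathcal E$ is $\mathbb R^3$ minus a ball.*

*Proof.* Minimality of $H$ follows from condition 1. Put $\hat N=e^{-\sigma}$. The conformal transformation formulae and (1.5) give
$$\hat R=2e^{-2\sigma}\big[\operatorname{tr}_\gamma(G-d\sigma^2)+2\operatorname{tr}_\gamma\Pi\big]\ge0,\tag{3.2}$$
$$T:=\widehat{\mathrm{Ric}}-\frac{\hat\nabla^2\hat N}{\hat N}+\frac{\hat\Delta\hat N}{\hat N}\,\hat g=2\big[G-d\sigma^2+(\operatorname{tr}_\gamma\Pi)\gamma\big]\ge0.$$

The rest is a standard focusing argument (see [16]). Suppose that the exterior region of (T1) is not all of $\mathcal E$. By the maximum principle, one of its boundary components is then disjoint from $H$. Move this component outwards with normal speed $\hat N>0$. Its mean curvature $\mathcal H$ obeys
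$$\partial_t(\mathcal H/\hat N)=-|\mathrm{II}|^2-T(\mathbf n,\mathbf n)\le0,$$
where $\mathrm{II}$ is the second fundamental form and $\mathbf n$ the unit normal.

The displaced surface therefore has $\mathcal H\le0$. Together with the other boundary components and a large sphere, it forms a barrier. Minimizing area between the barriers yields another compact minimal surface in the exterior region, which is impossible. So the exterior region is $\mathcal E$, and (T1) gives the remaining claims. ∎

*B. A conformal factor adapted to the solution.*

Lemma 2 with $\sigma=-U$ shows that $\mathcal E$ is simply connected. Hence $Vb=-NfB=d\psi$ for a function $\psi$ that vanishes at infinity. It has a constant value $\psi_H$ on $H$.

The mass of $\gamma$ is the difference between the ADM mass and the Komar mass. It vanishes because $\mathrm{Ric}(\gamma)=O(r^{-4})$ [17]. Integrating $\Delta_\gamma U=V|b|_\gamma^2=\operatorname{div}_\gamma(\psi b)$ then gives the Smarr relation
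$$M=c+\psi_HQ,\qquad4\pi\psi_HQ=\int V|b|_\gamma^2\,d\mathrm{vol}_\gamma.\tag{3.3}$$
If $Q=0$, then $B=0$. Integrating $(\phi-\phi_\infty)\cdot\operatorname{div}(N\nabla\phi)=0$ shows that $\phi$ is constant, and the solution is Schwarzschild [10,11]. From now on $Q>0$, and so $\psi_H>0$.

For each constant $k>0$ define a function and a vector-valued one-form,
$$\sigma_k=W(X^k_\infty)-W(X^k)-U-k\psi,\qquad\rho_k=dX+\xi\,b/k.$$
Here and below, $\xi,S,a,m,p,\nu$ are evaluated at $X^k$. From (1.5) and (2.3),
$$d\sigma_k=b/k-\xi\cdot\rho_k,\qquad G-d\sigma_k^2=\rho_k\cdot\rho_k-(\xi\cdot\rho_k)^2.\tag{3.4}$$
The same equations give
$$\begin{aligned}-\Delta_\gamma\sigma_k&=\operatorname{tr}_\gamma S(dX,dX)+V|b|_\gamma^2\,\xi\cdot\partial u+2kV\langle du,b\rangle_\gamma\\&=\operatorname{tr}_\gamma S(\rho_k,\rho_k)\ \ge0,\end{aligned}\tag{3.5}$$
with $V=V(X)$ and $\partial u$ evaluated on the solution. Thus $\sigma_k$ is superharmonic, whatever the shape of the solution. It tends to 0 at infinity and to $+\infty$ at $H$, so $\sigma_k\ge0$.

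We next show that there is a $k_0$ with
$$w(X^{k_0}_\infty)=k_0\psi_H.\tag{3.6}$$
For small $N_1$, the function $\tau_0=\log(N_1/N)+N-N_1$ is $\gamma$-subharmonic on the collar $N\le N_1$. Indeed
$$N^3\Delta_\gamma\tau_0=|\nabla N|^2-(1-N)\Delta N,$$
which tends to $\kappa^2$ at $H$. Apply the minimum principle to $\sigma_k-(1-\varepsilon)\tau_0$ and let $\varepsilon\to0$. This gives $\sigma_k\ge\tau_0$ on the collar, and hence
$$W(X^k_\infty)-k\psi_H\ge\log N_1-N_1\qquad\text{for all }k.$$
If $w(X^k_\infty)<k\psi_H$ for all $k$, the left side would be at most $z(X^k_\infty)$, which tends to $-\infty$ by Lemma 1. Since $w(X^k_\infty)/k\to0$ as $k\to0$, a solution of (3.6) exists.

We define
$$z_0=z(X^{k_0}_\infty)<0,\qquad M_0=e^{z_0}\sqrt{|H|/16\pi}.\tag{3.7}$$

The functions $\sigma_k$ need not be admissible, because the second expression in (3.4) is indefinite. We therefore pass to an envelope. Put
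$$P(k)=z_0+k\psi_H+\beta^{-2}\Big(\frac k{k_0}-1-\log\frac k{k_0}\Big),$$
$$\mathcal F(\cdot,k)=P(k)-W(X^k)-k\psi,\qquad\sigma=\min_{k>0}\mathcal F(\cdot,k)-U.\tag{3.8}$$

**Lemma 3.** *The function $\sigma$ is admissible. Its conformal factor $\chi_0=(Ne^\sigma)^{1/2}$ tends to 1 at infinity, and $\chi_0^2=e^{z_0}$ on $H$.*

*Proof.* By Lemma 1,
$$\partial_k^2\mathcal F=(\beta^{-2}-\nu)/k^2>0.$$
Likewise $P(k)-W(X^k_\infty)$ is strictly convex. By (3.6) it has its minimum, equal to 0, at $k_0$, and it diverges as $k\to0$ and as $k\to\infty$. Now
$$\mathcal F-U=\sigma_k+P(k)-W(X^k_\infty),\qquad\sigma_k\ge0.$$
So the minimum in (3.8) is attained at a unique value of $k$ at each interior point. On $H$ we have $\mathcal F=P(k)-k\psi_H$, with minimum $z_0$ at $k_0$.

The implicit function theorem shows that the minimizing $k$ is smooth up to $H$ and tends to $k_0$ at infinity. Both $dW(X^k)$ and $d\psi$ vanish on $H$. This proves condition 1 and the stated boundary values.

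At fixed $k$ we have $d(\partial_k\mathcal F)=-a\cdot\rho_k/k$. Differentiating $\partial_k\mathcal F=0$ therefore gives
$$dk=\frac{k\;a\cdot\rho_k}{\beta^{-2}-\nu}.\tag{3.9}$$
It follows that $d\sigma=d\sigma_k$, the right side being computed at fixed $k$. It also follows, using (3.5), that $-\Delta_\gamma\sigma=\operatorname{tr}_\gamma\Pi$ with
$$\Pi=S(\rho_k,\rho_k)+\frac{(a\cdot\rho_k)^2}{\beta^{-2}-\nu}\ge0.\tag{3.10}$$
By (3.4), (2.8) and (2.9),
$$G-d\sigma^2+\Pi\ge\Big(\frac1p+\frac1{\beta^{-2}-\nu}-\frac1m\Big)(a\cdot\rho_k)^2\ge0.\qquad∎$$

*C. The inequality $c\le M_0$.*

Let $g_0=\chi_0^4g$. The horizon has $g_0$-area $16\pi M_0^2$. The function $e^{-\sigma}=N/\chi_0^2$ vanishes on $H$ and tends to 1 at infinity. It is $g_0$-subharmonic because $\Delta_\gamma\sigma\le0$, and its flux through $H$ is $\kappa|H|=4\pi c$.

The harmonic function with the same boundary values lies above $e^{-\sigma}$, and so has at least the same flux through $H$. Lemma 2 and (T3) now give
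$$c\le\mathrm{Cap}(H,g_0)\le M_0.\tag{3.11}$$
By Hopf's lemma, the first inequality is strict unless $\Delta_\gamma\sigma=0$.

*D. The inequality $c\ge M_0$.*

We construct a metric whose mass is at most $c$ and whose enclosing areas are at least $16\pi M_0^2$, up to errors that tend to zero.

*Step 1: a lower barrier.* Put $\sigma^{(1)}=\sigma$ and $\sigma^{(2)}=z_0-U$, with tensors $\Pi_1$ and $\Pi_2$ as in (3.1). For a large integer $j$ define
$$\sigma_*=-\tfrac1j\log\big(e^{-j\sigma^{(1)}}+e^{-j\sigma^{(2)}}\big),\qquad\theta_i=e^{j(\sigma_*-\sigma^{(i)})}.$$
Then $\theta_1+\theta_2=1$ and $d\sigma_*=\sum\theta_i\,d\sigma^{(i)}$, so $d\sigma_*^2\le\sum\theta_i(d\sigma^{(i)})^2$. Hence $\sigma_*$ is admissible, with
$$\Pi_*=\theta_1\Pi_1+\theta_2\Pi_2+j\theta_1\theta_2\,(d\sigma^{(1)}-d\sigma^{(2)})^2.$$
Its conformal factor satisfies
$$\chi_*\le\chi_0,\qquad\chi_*^2\le e^{z_0},\qquad\chi_*^2\big|_H=2^{-1/j}e^{z_0}.$$
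By Lemma 2, the metric $g_*=\chi_*^4g$ has scalar curvature $R_*\ge0$. Every surface enclosing $H$ has $g_*$-area at least $2^{-2/j}\,16\pi M_0^2$.

*Step 2: the deformation.* Fix a small $\varepsilon>0$ with $(1+\varepsilon)e^{z_0/2}<1$. Choose a smooth non-increasing function $\zeta$ that equals 1 on $(-\infty,1]$ and 0 on $[1+\varepsilon,\infty)$. We seek $\chi=\omega\chi_*$, tending to 1 at infinity, such that
$$8\Delta_*\omega=(1-\zeta(\omega))R_*\,\omega,\qquad\partial_{\mathbf n}\omega\big|_H=0.\tag{3.12}$$
Where $\omega\ge1+\varepsilon$, this is the linear equation $8\Delta\chi=R\chi$ on $(\mathcal E,g)$.

The right side of (3.12) is non-decreasing in $\omega$, so the comparison principle holds. Let $\chi_L$ solve $8\Delta\chi_L=R\chi_L$ with Neumann condition on $H$ and limit 1 at infinity. The choices $\chi=\chi_*$ and $\chi=\chi_L$ give subsolutions. The choices $\chi=1$ and $\chi=(1+\varepsilon)\chi_0$ give supersolutions, since $g$ and $g_0$ have non-negative scalar curvature.

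Solve (3.12) inside large spheres with boundary value $\chi=1$, and pass to the limit. This gives a smooth solution with
$$\max(\chi_*,\chi_L)\le\chi\le\min\big(1,(1+\varepsilon)\chi_0\big).\tag{3.13}$$

The metric $\chi^4g$ has minimal boundary and dominates $g_*$. Its scalar curvature is $\omega^{-4}\zeta(\omega)R_*\ge0$, and vanishes near infinity. Its mass is $M-\mu$, where $2\pi\mu$ is the flux of $\nabla\chi$ at infinity. By (T2),
$$M-\mu\ge2^{-1/j}M_0.\tag{3.14}$$

*Step 3: the decrease in mass.* By (3.13), $\omega\le(1+\varepsilon)2^{1/(2j)}$ on $H$. Choose a regular value $\ell$ of $\omega$ with
$$(1+\varepsilon)2^{1/(2j)}<\ell<(1+\varepsilon)^22^{1/(2j)}.$$
For $\varepsilon$ and $1/j$ small, $\ell e^{z_0/2}$ stays below a fixed number less than 1. Since $\chi\ge\chi_L$, the set $\{\omega>\ell\}$ then contains a fixed neighbourhood of infinity. Let $D$ be its unbounded component.

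The boundary of $D$ is smooth and compact, and is disjoint from $H$. In $D$ we have $8\Delta\chi=R\chi$, while on $\partial D$
$$2\log\chi\le z_0+2\log\ell.\tag{3.15}$$

Let $v$ solve $\operatorname{div}(\chi^2\nabla v)=0$ in $D$, with $v=0$ on $\partial D$ and $v\to1$ at infinity. The field $C=\chi^2\nabla v$ is divergence-free and points into $D$ along $\partial D$. Write its flux as $4\pi\hat c$. By the Dirichlet principle, $\hat c$ is bounded independently of $\varepsilon$ and $j$, because $\chi\le1$ and $D$ contains a fixed neighbourhood of infinity.

Introduce an auxiliary lapse and the corresponding point of field space,
$$\tilde N=\chi^2v,\qquad Y=\big(\log(k_0\tilde N),\,\phi\big).$$
By (2.7), $|x|^2+Vs^2+t^2\ge2x\cdot(sa+t\eta)$. Apply this at $Y$, in an orthonormal frame of $g$, with
$$x=\nabla_iY,\qquad s=\frac{B_i}{k_0\tilde N},\qquad t=\frac{C_i}{\tilde N}.$$
Summing over $i$ and multiplying by $\tilde N$, we obtain
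$$\frac{|\nabla\tilde N-C|^2}{\tilde N}+\tilde N\big(|\nabla\phi|^2+f|B|^2\big)\ge\frac2{k_0}B\cdot\nabla w(Y)+2C\cdot\nabla z(Y).$$
By (1.4) and $8\Delta\chi=R\chi$, the left side equals
$$4v|\nabla\chi|^2+\tfrac12vR\chi^2=4\operatorname{div}(v\chi\nabla\chi)-4C\cdot\nabla\log\chi.$$
Since $B$ and $C$ are divergence-free,
$$2\operatorname{div}(v\chi\nabla\chi)\ge\operatorname{div}\Big[\frac{w(Y)}{k_0}B+\big(z(Y)+2\log\chi\big)C\Big].$$

We integrate this over $D$. The functions $w(Y)$ and $z(Y)$ are smooth in $\tilde N^2$ and $\phi$, and they vanish on $\partial D$, as does $v$. At infinity $Y\to X^{k_0}_\infty$. Using (3.6) and (3.15), we find
$$\mu\ge\psi_HQ+z_0\hat c-(z_0+2\log\ell)\,\hat c=\psi_HQ-2\hat c\log\ell.\tag{3.16}$$

Combining (3.3), (3.14) and (3.16) gives
$$c\ge2^{-1/j}M_0-2\hat c\log\ell.$$
Letting $\varepsilon\to0$ and $j\to\infty$ proves $c\ge M_0$.

*E. The case of equality.*

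Both inequalities in (3.11) are now equalities. Hence $\Delta_\gamma\sigma=0$, and $g_0$ is the Schwarzschild exterior of mass $c$, with harmonic lapse $e^{-\sigma}$. Thus $\gamma$ has the form (2.12).

Since $\Pi\ge0$ has zero trace, it vanishes. Then (3.10) gives $a\cdot\rho_k=0$, and (3.9) gives $k\equiv k_0$. Moreover $G=\frac12\mathrm{Ric}(\gamma)=d\sigma^2$, so (3.4) implies
$$\rho_k\cdot\rho_k=(\xi\cdot\rho_k)^2=(\eta\cdot\rho_k)^2.$$
Because $|\eta|^2=1-m<1$, this forces $\rho_k=0$. Therefore
$$b=k_0\,d\sigma,\qquad dX^{k_0}=-\xi(X^{k_0})\,d\sigma.$$
The solution is the spherical one of section 2.C with parameters $(c,k_0,\phi_\infty)$. This proves part (b). ∎

## 4. Discussion.

Consider first the couplings $f=\sum_i\lambda_i^2e^{-2g_i\phi^i}$ of [7], with all $g_i\neq0$. They satisfy (H1), and $\partial h$ lies in the convex hull of the points $-g_i\hat e_i$, where the $\hat e_i$ are the coordinate vectors. Take for $h_0$ the point of the hyperplane through these points that is nearest to the origin. Then $|h_0|^{-2}=\sum_ig_i^{-2}$, and (H2) holds when
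$$\max_ig_i^2\le1+2\Big(\sum_ig_i^{-2}\Big)^{-1}.\tag{4.1}$$
For the model (1.2), $g_1=1$ and $g_2=q/\sqrt3$, and (4.1) becomes
$$q^2\le3(1+\sqrt2).$$
In this range the classification holds for all masses, charges and asymptotic moduli.

For larger $|q|$ it still holds in a half-plane of moduli. Let
$$s=\lambda^2e^{-2q\Sigma/3}/f,\qquad\delta=\Phi-q\Sigma/3+\log|\lambda|,$$
so that $s$ is an increasing function of $\delta$. We claim that the condition $s_\infty\le\sqrt3/|q|$ is sufficient. By (1.3),
$$\operatorname{div}(N\nabla\delta)=Nf|B|^2\big[(1+q^2/3)s-1\big].$$
The right side is non-negative where $s>\sqrt3/|q|$. Multiply by $(\delta-\delta_1)_+$, with $\delta_1$ any level in that range, and integrate. There is no boundary term, since $N=0$ on $H$. It follows that $s\le\sqrt3/|q|$ everywhere.

In this region
$$|\partial h|^2=(1-s)^2+q^2s^2/3<2\le1+2|h_0|^2.$$
Outside it we may modify $h$ by smoothly capping the function $s(\delta)$ slightly above $\sqrt3/|q|$. The modified coupling satisfies (H1) and (H2), and the given black hole also solves the modified theory. So it is spherical.

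Part (a) identifies the third parameter of [6], for every $q$. Constant shifts of the scalars show that the spherical geometry depends only on $c$, $Q^2e^{-2\Phi_\infty}$ and $\lambda^2Q^2e^{-2q\Sigma_\infty/3}$. These are three parameters, in agreement with [6]. The third is the asymptotic ratio of the two terms in (1.2), which is a boundary condition. Once it is fixed, (2.13) determines both scalar charges from $M$ and $Q$. The integral relations of [7] can thus be inverted uniquely, and no primary hair remains at fixed moduli.

Some restriction on the coupling is to be expected. Non-spherical static black holes were found numerically in [18], for a coupling whose magnetic dual is log-concave.

## 5. Conclusions.

Under (H1) and (H2), the static magnetic black holes with a connected non-degenerate horizon are exactly the solutions (2.12), together with Schwarzschild. They are labelled by $(M,Q,\phi_\infty)$ with $M>\Lambda(\phi_\infty)|Q|$. By electromagnetic duality, the same holds for purely electric black holes with coupling $1/f$.

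The theorem leaves some cases open. Hypothesis (H2) is needed only for the inequality (2.9), and we do not know whether the conclusion can fail without it. Non-spherical solutions of (1.2) are therefore not excluded when $q^2>3(1+\sqrt2)$ and $s_\infty>\sqrt3/|q|$. Connectedness of the horizon is essential in our use of (T3), whereas for a single exponential the results of [3,4] also exclude several horizons. Degenerate horizons and dyons are not covered.
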